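\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{}[section]
\newcommand{\sm}{\setminus}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Finding a shortest long odd hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em hole} is an induced cycle with at least four vertices. For each fixed $\ell$, we give a polynomial-time algorithm that finds a shortest odd hole of length at least $\ell$ in an input graph, if there is one. Earlier algorithms find either a shortest odd hole, or some odd hole of length at least $\ell$. Unlike them, ours does not search for pyramids or any other auxiliary configuration.
\end{abstract}

\section{Introduction}

We consider finite simple graphs, and $n$ denotes the number of vertices of the input graph $G$. The {\em length} $|P|$ of a path or cycle $P$ is its number of edges, and $P$ is {\em odd} or {\em even} according to its length. A {\em hole} is an induced cycle of length at least four. We fix an integer $\ell\ge5$, and say that a hole is {\em long} if its length is at least $\ell$.

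Questions about the parity of holes lie close to the boundary of polynomial time. It is NP-complete to decide whether a given vertex belongs to an odd hole~\cite{bienstock}. Berge graphs can be recognized in polynomial time~\cite{berge}, but it took another fifteen years before Chudnovsky, Scott, Seymour and Spirkl~\cite{odd} showed that odd holes alone can be detected. Chudnovsky, Scott and Seymour then extended that result in two directions~\cite{shortest,long}.

\begin{theorem}\label{known}
There are algorithms that, given a graph $G$,
\begin{itemize}
\item find a shortest odd hole of $G$, if there is one, in time $O(n^{14})$;
\item decide whether $G$ has a long odd hole, in time $O(n^{20\ell+40})$.
\end{itemize}
\end{theorem}

The first bound was improved to $O(n^{13})$ by Chiu, Lai and Lu~\cite{chiu}. The two corresponding problems for even holes were solved by Cheong and Lu~\cite{cheong} and by Cook and Seymour~\cite{cook}.

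As far as we know, it has remained open whether a {\em shortest long} odd hole can be found in polynomial time. Neither algorithm in \ref{known} does this. The first relies on all holes shorter than the one sought being even, whereas here there may be many odd holes of length less than $\ell$. The second stops as soon as it finds a ``long pyramid'' or a ``long jewel''. These contain long odd holes, but not necessarily shortest ones, and the rest of that algorithm depends on their absence. We prove the following.

\begin{theorem}\label{main}
For every integer $\ell\ge5$ there is an algorithm with running time $n^{O(\ell)}$ that, given a graph $G$, outputs a shortest odd hole of $G$ of length at least $\ell$, or determines that there is none.
\end{theorem}

The constant in the exponent is large, so if one only wants to know whether a long odd hole exists, the algorithm of~\cite{long} is faster. Some dependence of the exponent on $\ell$ is presumably necessary, since Hajebi showed that detecting a long odd hole is W[1]-hard with parameter $\ell$ (see~\cite{cook}).

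The proof is self-contained, but several of its ideas come from earlier work. The general plan, to clean the hole and then rebuild it from shortest paths, is that of~\cite{berge}. Cleaning by means of a major vertex with a longest gap comes from~\cite{odd}, and ties between shortest paths are broken as in~\cite{cook}. Our cleaning lemma \ref{dominate} is an analogue of a theorem of~\cite{long}. What is new is that it holds with no configuration excluded, and that the shortcuts arising from pyramids and jewels are removed by a bounded number of further cleaning steps.

Both \ref{dominate} and the theorem of~\cite{long} use several short paths of the hole, and a carefully chosen major vertex. It was left open in~\cite{long} whether one short path and an arbitrary major vertex would do, as they do for shortest odd holes. We show in \ref{example} that they would not.

\section{Outline of the algorithm}\label{sec:outline}

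The interior of a path $P$ is denoted by $P^*$, and $P[a,b]$ is its subpath between $a$ and $b$. Two sets of vertices, or subgraphs, are {\em anticomplete} if they are disjoint and no edge joins them.

Number the vertices of $G$ as $v_1,\dots,v_n$, give $v_i$ the weight $1+2^{-i}$, and let the weight of a subgraph be the total weight of its vertices. Different vertex sets have different weights, and a set with fewer vertices is always lighter. A {\em lightest path} of an induced subgraph $H$ is a path of $H$ such that no path of $H$ with the same ends is lighter. It is a shortest path, it is determined by its ends, it can be computed in polynomial time, and its subpaths are lightest paths of $H$.

Suppose that $G$ has a long odd hole, but none of length at most $100\ell$. Then we call the lightest long odd hole of $G$ the {\em target}, and denote it by $C$. It is a shortest long odd hole, and we shall constantly use that {\em every long hole that is shorter or lighter than $C$ is even.}

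We fix a clockwise orientation of $C$. We write $C[a,b]$ for the clockwise path from $a$ to $b$, and $a^-,a^+$ for the vertices just before and after $a$. Distances between vertices or paths of $C$ are always measured in $C$.

Let $v\in V(G)\sm V(C)$. The neighbours of $v$ in $C$ are its {\em contacts}, and $v$ is {\em major} if no three-vertex path of $C$ contains all its contacts. A {\em gap} of a major vertex $v$ is a path of $C$ of positive length whose ends are contacts of $v$ and whose internal vertices are not. A {\em longest gap} is one of maximum length among all gaps of all major vertices. We begin with some easy facts.

\begin{theorem}\label{gaps}
Every major vertex has an odd number of odd gaps, and they all have length less than $\ell$. If $S$ is a longest gap, then every major vertex has a contact in $S$.
\end{theorem}

\begin{proof}
The gaps of a major vertex $v$ partition the edges of $C$, so an odd number of them are odd. Each gap $J$ of $v$ has length at most $|C|-3$. So if $|J|\ge\ell$, then $J$ and $v$ form a long hole shorter than $C$, and $J$ is even. Finally, if $v$ has no contact in $S$, then $S$ lies in the interior of a gap of $v$, which is impossible.
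\end{proof}

The algorithm rests on the next two statements, which are proved in Sections~\ref{sec:clean} and~\ref{sec:trace} respectively.

\begin{theorem}\label{dominate}
Let $x$ be a major vertex, one of whose gaps is a longest gap. There are at most twelve paths of $C$, each of length at most $5\ell$, such that every major vertex different from and nonadjacent to $x$ has a contact in one of them.
\end{theorem}

\begin{theorem}\label{trace}
There is an algorithm with running time $n^{O(\ell)}$ that, given $G$ and an induced subgraph $H$ of $G$, outputs a list of paths of $H$ with the following property. If $G$ has a target $C$ and no vertex of $H$ is major, then the list contains every path of $C$ of length between $1$ and $|C|/20$ that is a path of $H$.
\end{theorem}

\subsection*{Proof of \ref{main}}

The algorithm has three steps.

\begin{itemize}
\item {\bf Step 1.} Examine all sets of at most $100\ell$ vertices. If one of them induces a long odd hole, output a shortest such hole and stop.

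\item {\bf Step 2.} Enumerate all vertices $x,s,s'$ and all sets $U\subseteq U'\subseteq V(G)$ with $|U'|\le12(5\ell+3)$. For each choice, delete from $G$ the vertex $x$, its neighbours other than $s,s'$, and all vertices outside $U'$ with a neighbour in $U$. Apply \ref{trace} to the graph that remains, and record every union of at most $21$ paths from the resulting list.

\item {\bf Step 3.} Apply \ref{trace} to $G$ itself. Apply it also, for each recorded subgraph $S$ and all vertices $z,z'$, to the graph obtained from $G$ by deleting the vertices outside $V(S)\cup\{z,z'\}$ with a neighbour in $S$. For each resulting list, test all unions of at most $21$ of its paths. Output a shortest long odd hole among these unions, or report that $G$ has no long odd hole if none is found.
\end{itemize}

The running time is $n^{O(\ell)}$. For correctness we may assume that $G$ has a target $C$, and it suffices to show that $C$ is tested in Step~3. Since $|C|>500$, the hole $C$ and each of its paths is the union of at most $21$ paths of length at most $|C|/20$. So if there is no major vertex, then $C$ is tested when \ref{trace} is applied to $G$.

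Otherwise, let $x$ be a major vertex with a longest gap $S=C[s,s']$. Let $U$ be the set of vertices of the paths given by \ref{dominate}, and let $U'$ consist of $U$ and its neighbours in $C$. The graph built from these choices in Step~2 includes $S$ and has no major vertex, and so $S$ is recorded. The graph built from $S,s^-,s'^+$ in Step~3 includes $C$, and by \ref{gaps} it has no major vertex. Hence $C$ is tested. This proves \ref{main}.\hfill$\Box$

\section{Cleaning major vertices}\label{sec:clean}

In this section we prove \ref{dominate}. Let $x$ be a major vertex with a longest gap $S=C[s,s']$, and let $B=C[s',s]$. A vertex of $C$ is {\em near} a vertex or path of $C$ if their distance is at most $2\ell$. Let $X$ be the set of major vertices that are different from and nonadjacent to $x$, and have no contact near $s$ or $s'$. We may assume that $X\ne\emptyset$.

By \ref{gaps}, each $v\in X$ has a contact in $S^*$. Let $p(v)$ and $p'(v)$ be its first and last contacts in $S$, starting from $s$. The paths $C[s,p(v)]$ and $C[p'(v),s']$ both have length more than $2\ell$. In particular $|S|\ge\ell$, and so $S$ is even.

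We call the odd gaps of $x$ {\em bases}. Thus there is an odd number of bases, they all lie in $B$, and they all have length less than $\ell$. For a path $J$ of $C$, let $\beta(J)$ be the number of bases included in $J$. If $x$ has a contact in $J$, then the subpath of $J$ between the first and last such contacts has the parity of $\beta(J)$.

For distinct major vertices $u,v$, a {\em $uv$-link} is a minimal path of $C$ that contains a contact of $u$ and a contact of $v$. It may have length zero. If its length is positive, then one end is a contact of $u$, the other is a contact of $v$, and there are no further edges between it and $\{u,v\}$.

Every hole that we construct in the proofs of \ref{links}, \ref{clash} and \ref{five} has at most three vertices outside $C$, and misses at least four vertices of $C$. (With one exception, which we point out, the missing vertices can be found in $S$, near one of its ends.) So each of these holes is shorter than $C$, and is even if it is long.

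The idea is as follows. A gap of a vertex in $X$, if it is long enough, includes an even number of bases. Since the total number of bases is odd, either some base is close to a contact of every vertex in $X$, or two gaps share an odd number of bases. We shall see that the second outcome is very restrictive.

\begin{theorem}\label{links}
For each $v\in X$, all $xv$-links have the same parity.
\end{theorem}

\begin{proof}
Write $p=p(v)$ and $p'=p'(v)$, and let $M=C[s,p]$ and $M'=C[p',s']$. These are $xv$-links, and every other $xv$-link $K$ lies in $B$. One end of $K$ is a contact of $v$, and so is not near $s$ or $s'$. Hence $K$ is anticomplete to at least one of $M,M'$. If $K$ is anticomplete to $M$, then $K,M,x,v$ form a long hole of length $|K|+|M|+4$, and so $K$ has the parity of $M$. The same holds for $M'$. It therefore suffices to show that $M$ and $M'$ have the same parity.

Suppose not. Since $S$ is even, $C[p,p']$ is odd. If its length is at least three, then $M,M',x,v$ form a long odd hole. This hole misses two vertices of $C[p,p']$ and at least two of $B^*$, so it is shorter than $C$, a contradiction. Thus $p,p'$ are adjacent, and since $v$ is major it has a contact in $B$. Let $d'$ and $d$ be its first and last contacts in $B$, starting from $s'$.

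No $xv$-link in $B$ is anticomplete to both $M$ and $M'$. In particular $x$ has no contact in $C[d',d]$. The $xv$-link $K$ in $C[d,s]$ is anticomplete to $M'$, and so it has the parity of $M'$ and is not anticomplete to $M$. Consequently $K$ ends at $s^-$ or at $s$. The gap $C[d,p]$ of $v$ is even by \ref{gaps}, while $|K|+|M|$ is odd, and so $K$ ends at $s^-$. Similarly, the only contacts of $x$ in $C[s',d']$ are $s'$ and $s'^+$. Hence $x$ has exactly four gaps, two of length one and two of length at least $\ell$. This contradicts \ref{gaps}.
\end{proof}

For $\omega\in\{0,1\}$, let $X_\omega$ be the set of $v\in X$ such that all $xv$-links have length $\omega$ modulo two.

\begin{theorem}\label{count}
The following hold.
\begin{itemize}
\item If $J$ is a gap of some $v\in X$ and $|J|\ge\ell$, then $\beta(J)$ is even.
\item If $u,v\in X_\omega$ are distinct, and $L$ is a $uv$-link that contains a contact of $x$, then $|L|$ and $\beta(L)$ have the same parity.
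\end{itemize}
\end{theorem}

\begin{proof}
For the first statement we may assume that $\beta(J)>0$. The first and last contacts of $x$ in $J$ divide $J$ into two $xv$-links and a path with the parity of $\beta(J)$. Since $J$ is even, the statement follows from \ref{links}. In the same way, $L$ is divided into an $xu$-link, an $xv$-link and a path with the parity of $\beta(L)$.
\end{proof}

It follows that no gap of a vertex in $X$ includes $B$. No such gap includes $S$ either, and so each of them meets $B$ in a path or not at all.

Let $u,v\in X_\omega$ be distinct. A {\em clash} between $u$ and $v$ is a $uv$-link $L$ such that $|L|\ge2\ell$ and $\beta(L)$ is odd. By \ref{count}, every clash is odd. We denote by $L_u$ the subpath of $L$ from the end adjacent to $u$ to the nearest contact of $x$, and define $L_v$ similarly. Thus $L_u$ is an $xu$-link with no contact of $v$, and $L_v$ is an $xv$-link with no contact of $u$.

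\begin{theorem}\label{clash}
Let $L$ be a clash between $u,v\in X_\omega$. Then:
\begin{itemize}
\item $L$ lies in $B$, and no vertex of $L$ is near $s$ or $s'$;
\item $p(u)$ and $p(v)$ have distance less than $\ell$, and there is an odd induced path $Q$ between $u$ and $v$ with interior in $S[p(u),p(v)]$;
\item at least one of $L_u,L_v$ has length less than $\ell$, and both do unless $x$ has exactly two contacts in $L$ and they are adjacent.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $L$ contains $s$ or $s'$. Then one end of $L$ lies in $S^*$, and we may assume that this end is the contact of $v$. Since $u$ has a contact in $S^*$, the gap of $u$ that includes $L$ is obtained by extending $L$ within $S$. So this gap includes the same bases as $L$, contrary to \ref{count}. Thus $L$ lies in $B$, and as its ends are not near $s$ or $s'$, the first statement holds.

We may assume that $p(u)\in V(C[s,p(v)])$. If $u,v$ are adjacent, let $Q$ be the edge $uv$. Otherwise, let $q$ be the last contact of $u$ in $C[s,p(v)]$, and let $Q$ be the path between $u$ and $v$ with interior $C[q,p(v)]$. Then $L$ and $Q$ form a long hole, and since $L$ is odd, so is $Q$.

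\claim{1}{Let $K_u$ be an $xu$-link with no contact of $v$, and let $K_v$ be an $xv$-link with no contact of $u$. Suppose that each of them lies in $B$ or in $C[s,p(v)]$, and that $K_u,K_v,Q^*$ are pairwise anticomplete. Then $|K_u|+|K_v|+|Q|<\ell$.}
Indeed, $K_u,K_v,Q$ and $x$ form a hole of length $|K_u|+|K_v|+|Q|+4$. This is odd, because $u,v\in X_\omega$ and $Q$ is odd. So the hole is not long. This proves (1).

\claim{2}{The distance between $p(u)$ and $p(v)$ is at most $|Q|$.}
We may assume that $p(u)\ne p(v)$, and so $C[s,p(u)]$ is an $xu$-link with no contact of $v$. Its length is more than $\ell$, so by (1), applied to it and $L_v$, it is not anticomplete to $Q^*$. Hence $u,v$ are nonadjacent and $q\in\{p(u),p(u)^+\}$. This proves (2).

\medskip

The subpath of $L$ between the first and last contacts of $x$ is odd. If its length is at least three, then $L_u$ and $L_v$ are anticomplete. By (1), each of $L_u,L_v,Q$ then has length less than $\ell$, and the result follows from (2).

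So we may assume that $x$ has exactly two contacts in $L$, and they are adjacent. Then $\beta(L)=1$ and $|L_u|+|L_v|\ge2\ell-1$. The rest of the argument is symmetric in $u$ and $v$, so we may assume that $|L_v|\ge\ell$. Let $a$ be the end of $L$ adjacent to $v$, and let $J$ be the gap of $u$ that includes $L$. Thus $J$ is obtained by extending $L$ beyond $a$.

By \ref{count}, $J$ includes a base $e$ that is not included in $L$. The gap of $x$ that includes $L_v$ is too long to be a base, and so $e$ lies in the part of $J$ beyond $a$. The subpath of $J$ from $a$ to the nearer end of $e$ lies in $B$ and has no contact of $u$. It includes an $xv$-link $K_v$, and $K_v$ is anticomplete to $L_u$. By (1), $L_u$ and $Q$ both have length less than $\ell$, and again the result follows from (2).
\end{proof}

\begin{theorem}\label{five}
For each $\omega\in\{0,1\}$ there are at most five paths of $C$, each of length less than $\ell$, such that every vertex in $X_\omega$ has a contact near one of them.
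\end{theorem}

\begin{proof}
Let the bases be $e_1,\dots,e_m$, in clockwise order along $B$. We may assume that for each $i$, some vertex in $X_\omega$ has no contact near $e_i$, since otherwise the single path $e_i$ will do. So some gap of a vertex in $X_\omega$ includes $e_i$ and the $2\ell$ edges on either side of it. Choose such a gap $J_i$ that is maximal under inclusion, among all gaps of all vertices in $X_\omega$.

\claim{1}{There is a clash $L=C[a,b]$ between two vertices $u,v\in X_\omega$, with $a$ adjacent to $v$ and $b$ adjacent to $u$, such that the gaps $J_u$ of $u$ and $J_v$ of $v$ that include $L$ are both maximal.}
The bases included in $J_i$ are consecutive, say $e_{\alpha_i+1},\dots,e_{\gamma_i}$, and $\alpha_i,\gamma_i$ have the same parity by \ref{count}. Now $\alpha_1=0$, and $\alpha_m$ is odd because $\gamma_m=m$. So there exists $i$ such that $\alpha_i$ is even and $\alpha_{i+1}$ is odd. If $i$ is odd then $\gamma_i\ge i+1$, and so $J_i$ and $J_{i+1}$ both include $e_{i+1}$ and the $2\ell$ edges before it. If $i$ is even then $\alpha_{i+1}\le i-1$, and so they both include $e_i$ and the $2\ell$ edges after it. In either case, extend this common subpath to a maximal common subpath $L=C[a,b]$.

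The gaps $J_i,J_{i+1}$ are different, and so by maximality neither includes the other. Hence one of them, say $J_u$, ends at $b$ and extends beyond $a$, while the other, $J_v$, starts at $a$ and extends beyond $b$. They are gaps of distinct vertices $u,v\in X_\omega$, and $L$ is a $uv$-link. The bases in $L$ run from the first base in $J_v$ to the last base in $J_u$. Their number is $\gamma_i-\alpha_{i+1}$ or $\gamma_{i+1}-\alpha_i$, and so is odd. This proves (1).

\medskip

Let $Q$ be as in \ref{clash}, and let $Y$ be the set of vertices in $X_\omega$ with no contact near any of $a,b,p(u)$. Then $u,v\notin Y$. For $y\in Y$, the vertex $p(y)$ has distance more than $\ell$ from both $p(u)$ and $p(v)$. So by \ref{clash}, {\em there is no clash between $y$ and $u$, or between $y$ and $v$.} Moreover $y$ has no contact in $Q^*$.

\claim{2}{Every $y\in Y$ has a contact in $L$.}
Suppose not, and let $J=C[d,d']$ be the gap of $y$ that includes $L$. It extends beyond both $a$ and $b$, and so by maximality it includes neither $J_u$ nor $J_v$. Hence $C[d,b]$ is a $yu$-link and $C[a,d']$ is a $vy$-link. Since every base is shorter than $L$, every base in $J$ lies in one of these two links, and therefore
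\[
\beta(C[d,b])+\beta(C[a,d'])=\beta(J)+\beta(L).
\]
The right side is odd by \ref{count}, so one of the two links is a clash, a contradiction. This proves (2).

\medskip

For $y\in Y$, let $K_v(y)$ be the subpath of $L$ from $a$ to the first contact of $y$, and let $K_u(y)$ be the subpath from the last contact of $y$ to $b$. These are a $vy$-link and a $yu$-link, both of length more than $2\ell$. As they are not clashes, each includes an even number of bases. So some base $e(y)$ lies in $L$ but in neither of them.

\claim{3}{Every $y\in Y$ has exactly two contacts in $L$, and they are adjacent.}
Suppose first that $x$ has only two contacts in $L$. They are then the ends of $e(y)$. By \ref{clash}, one of $L_u,L_v$ has length less than $\ell$, and so $e(y)$ lies in $K_u(y)$ or in $K_v(y)$, a contradiction. Thus $x$ has at least three contacts in $L$, and by \ref{clash} both $L_u$ and $L_v$ have length less than $\ell$. So $x$ has contacts in both $K_u(y)$ and $K_v(y)$, and by \ref{count} both these links are even.

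If $y$ is adjacent to $u$, then $K_u(y),y,u$ form a long odd hole, which is impossible. Similarly $y$ is not adjacent to $v$. Since $L$ is odd, its subpath between the first and last contacts of $y$ is odd. If this subpath has length at least three, then $K_u(y),K_v(y),Q$ and $y$ form a long hole, of odd length $|K_u(y)|+|K_v(y)|+|Q|+4$, a contradiction. This proves (3).

\medskip

For $y\in Y$, let $f(y)$ be the edge joining the two contacts of $y$ in $L$. It is the only edge of $L$ outside $K_u(y)\cup K_v(y)$, and so it belongs to $e(y)$.

\claim{4}{If $y,y'\in Y$, then $y'$ has a contact near $f(y)$ or near $p(y)$.}
We may assume that $f(y)$ and $f(y')$ have distance more than $2\ell$. Let $K$ be the subpath of $L$ between them, which is a $yy'$-link. Suppose that $f(y)$ comes before $f(y')$ in $L$. Then the bases in $K_v(y')$ are those in $K_v(y)$, those in $K$, and $e(y)$. So $\beta(K)$ is odd. The same conclusion holds if $f(y')$ comes first, by exchanging $y$ and $y'$. Thus $K$ is a clash, and $p(y')$ is near $p(y)$ by \ref{clash}. This proves (4).

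\medskip

If $Y=\emptyset$, take the one-vertex paths $a,b,p(u)$. Otherwise choose $y\in Y$, and take these together with $f(y)$ and $p(y)$. By (4), this proves \ref{five}.
\end{proof}

\noindent{\bf Proof of \ref{dominate}.}\ \ Take the one-vertex paths $s$ and $s'$, together with the paths given by \ref{five} for $\omega=0,1$, and extend each of them by $2\ell$ edges in both directions.\hfill$\Box$

\bigskip

We end this section with the example mentioned in the introduction. It is not needed for the algorithm.

\begin{theorem}\label{example}
Let $\ell\ge6$, and let $h\ge100\ell$ be odd. There is a graph with exactly one long odd hole $C$, and with exactly four other vertices, such that:
\begin{itemize}
\item each of the four has more than $h$ contacts, and one is nonadjacent to the other three; and
\item no path of $C$ of length less than $h$ contains a contact of all four.
\end{itemize}
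\end{theorem}

\begin{proof}
Let $g=2h+1$, and let $C$ be a cycle whose vertices are the integers modulo $3g$, in order. For $i=0,1,2$, let $J_i=C[ig,(i+1)g+h]$, and add a vertex $u_i$ adjacent to all vertices of $C$ outside $J_i^*$. Make $u_0,u_1,u_2$ pairwise adjacent, and add a vertex $x$ whose neighbours are the vertices of $C$. Every path of $C$ of length less than $h$ lies in some $J_i^*$.

A hole through $x$ has only two vertices in $C$, and at most two of the $u_i$, so its length is at most five. Every other hole different from $C$ consists either of some $u_i$ and $J_i$, or of some $u_i,u_j$ and $J_i\cap J_j$. Its length is $g+h+2$ or $h+3$, and so is even.
\end{proof}

This graph contains none of the configurations excluded in~\cite{long}. Indeed, a long pyramid, or a long jewel of order at most $\ell+2$, would have to include $C$ and a further vertex with at most $\ell+2$ contacts.

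\section{Rebuilding the hole from lightest paths}\label{sec:trace}

In this section we prove \ref{trace}. Even when there are no major vertices, a lightest path between two vertices of $C$ need not lie in $C$. We show that it can only go astray in two ways, called jumps and detours, and that each can be cleaned away in a bounded number of steps.

If $v\notin V(C)$ has a contact and is not major, its {\em foot} is the shortest path of $C$ that contains all its contacts. So a foot has at most three vertices. A {\em jump} is an induced path $J$ with vertices $y_1,\dots,y_k$ in order, disjoint from $C$ and with no major vertex, such that:
\begin{itemize}
\item $2\le k\le|C|/20$;
\item $y_1$ and $y_k$ have contacts, and the other vertices of $J$ have none; and
\item some contact of $y_1$ and some contact of $y_k$ have distance at least $k+4$.
\end{itemize}
The {\em feet} of $J$ are the feet of $y_1$ and $y_k$. They are disjoint, and we call the two paths of $C$ that join them, and have no internal vertex in them, the {\em arcs} of $J$. If $A$ is an arc, then $J$ and $A$ form a hole, which we denote by $J+A$. It is shorter than $C$, since it is obtained by replacing a path of length at least $k+4$ by one of length $k+1$.

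Two jumps are {\em remote} if they are anticomplete, and each foot of one has distance more than $\ell$ from each foot of the other.

\begin{theorem}\label{jumps}
There do not exist three pairwise remote jumps.
\end{theorem}

\begin{proof}
If an arc $A$ of a jump $J$ includes a foot of a jump remote from $J$, then $J+A$ is long, and hence even.

\claim{1}{The feet of two remote jumps $J,J'$ alternate around $C$.}
Otherwise some arc $A$ of $J$ includes both feet of $J'$, and some arc $A'$ of $J'$ includes both feet of $J$. Then $A\cup A'=C$, and $A\cap A'$ consists of two paths, each of length more than $\ell$. These two paths form a long hole with $J$ and $J'$, of length
\[
|J+A|+|J'+A'|-|C|.
\]
This is odd and less than $|C|$, a contradiction. This proves (1).

\medskip

Suppose that $J_1,J_2,J_3$ are pairwise remote. Their six feet are separated by six paths of $C$, of total length at least $|C|-12$. Let $A_0$ be the longest of these paths. By (1), we may number the jumps so that their feet appear after $A_0$ in the clockwise order $F_1,F_2,F_3,F_1',F_2',F_3'$, where $F_i,F_i'$ are the feet of $J_i$.

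Both holes formed by $J_i$ and its arcs are even, and $C$ is odd, so $|F_i|+|F_i'|$ is odd. Choose $i<j$ such that $|F_i|$ and $|F_j|$ have the same parity. Then $|F_j|+|F_i'|$ is odd. Let $A_1,A_2,A_3$ be the clockwise paths from $F_i$ to $F_j$, from $F_j$ to $F_i'$, and from $F_i'$ to $F_j'$, each with only its ends in those feet. Let $D$ be the long hole formed by $J_i,J_j,A_1,A_3$. The even holes $J_i+(A_1\cup F_j\cup A_2)$ and $J_j+(A_2\cup F_i'\cup A_3)$ have total length
\[
|D|+2|A_2|+|F_j|+|F_i'|,
\]
and so $D$ is odd. But $D$ uses no edge of $A_0$, and therefore
\[
|D|\le|C|-(|C|/6-2)+(|C|/10+2)<|C|,
\]
a contradiction.
\end{proof}

For the rest of this section, $P$ is a path of $C$ of length $h$, where $1\le h\le|C|/20$. We name the vertices of $C$ by the integers modulo $|C|$, in clockwise order, so that those of $P$ are $0,1,\dots,h$.

A {\em detour} is an induced path $Y$ with no major vertex, and with ends $c<c'$ in $P$, such that:
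\begin{itemize}
\item $Y^*$ is nonempty and disjoint from $C$, and all contacts of its vertices lie in $P[c,c']$; and
\item $Y$ is lighter than $P[c,c']$.
\end{itemize}
Replacing $P[c,c']$ by $Y$ turns $C$ into a lighter long hole, which must be even. So {\em $Y$ and $P[c,c']$ have different parity.} We call $C[c,c'+\ell]$ the {\em zone} of $Y$.

\begin{theorem}\label{detours}
There do not exist detours $Y,Y'$ such that the interior of $Y'$ is anticomplete both to the interior of $Y$ and to the zone of $Y$.
\end{theorem}

\begin{proof}
Suppose that $Y,Y'$ are such detours, with ends $c<c'$ and $d<d'$ respectively, and let $U$ be the zone of $Y$. The vertices $d,d'$ have neighbours in the interior of $Y'$, and so are not in $U$. If $P[c,c']$ and $P[d,d']$ are disjoint, then replacing them by $Y$ and $Y'$ turns $C$ into a lighter long odd hole, a contradiction. So $d<c$ and $d'>c'+\ell$.

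Let $Z$ be a minimal subpath of the interior of $Y'$ whose vertices have a contact in $P$ before $U$ and a contact in $P$ after $U$. No vertex of $Z$ is major or has a contact in $U$. So one end of $Z$ has contacts only before $U$, the other has contacts only after $U$, and the internal vertices have none. Hence $Z$ forms a hole with a subpath of $P$ that includes $U$. Replacing $P[c,c']$ by $Y$ in this hole gives a second hole, of different parity. Both include $C[c',c'+\ell]$, so both are long. Both have length at most $2h+2<|C|$. This is a contradiction.
\end{proof}

The next lemma says that jumps and detours are the only obstacles, and that when they occur we can find them.

\begin{theorem}\label{obstacle}
Let $H$ be an induced subgraph of $G$ that includes $P$ and has no major vertex. Suppose that no vertex in $V(H)\sm V(C)$ has a contact at distance at most four from an end of $P$. Then at least one of the following holds:
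\begin{itemize}
\item $P$ is a lightest path of $H$;
\item some lightest path of $H$ is a jump;
\item some lightest path of $H$ is a detour, with ends $c<c'$ say, and $P[c,c']$ is the union of at most ten lightest paths of $H$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume that the first two outcomes fail. Call a pair $c<c'$ of vertices of $P$ {\em bad} if $P[c,c']$ is not a lightest path of $H$. Choose a bad pair such that the lightest path $Y$ of $H$ between $c$ and $c'$ is as short as possible, and subject to that, such that $c'-c$ is as large as possible. Then $2\le|Y|\le c'-c$. No internal vertex of $Y$ belongs to $P$. For otherwise it would divide $Y$ into two shorter lightest paths, both of which would be subpaths of $P$, and then $Y=P[c,c']$.

Let $z_0=c,z_1,\dots,z_t=c'$ be, in order, the vertices of $Y$ that belong to $C$ or have a contact. The {\em position} of $z_i$ is $z_i$ itself if it belongs to $C$, and otherwise is one of its contacts, chosen arbitrarily. Let $j_i=|Y[z_i,z_{i+1}]|$.

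\claim{1}{There are integers $\pi_0=c,\pi_1,\dots,\pi_t=c'$ such that $\pi_i$ is congruent to the position of $z_i$ modulo $|C|$, and $|\pi_{i+1}-\pi_i|\le j_i+4$ for $0\le i<t$. In particular, $c'-c\le5|Y|$.}
If one of $z_i,z_{i+1}$ belongs to $C$, then they are adjacent, and their positions have distance at most two. Otherwise $Y[z_i,z_{i+1}]$ is a lightest path with $j_i+1\le|C|/20$ vertices. Since it is not a jump, the two positions have distance at most $j_i+4$. Starting with $\pi_0=c$, choose each $\pi_{i+1}$ as close as possible to $\pi_i$. Then $|\pi_t-c|\le5|Y|\le|C|/4$, and $\pi_t$ is congruent to $c'$, so $\pi_t=c'$. This proves (1).

\claim{2}{$0\le\pi_i\le h$ for all $i$.}
Suppose not. By symmetry we may assume that some $\pi_i$ is negative, and so $\pi_i<0\le\pi_{i+1}$ for some $i$. If $z_i,z_{i+1}$ both belong to $C$, then $z_{i+1}$ is the vertex $0$. This is impossible, since the only vertex of $Y$ in $P$ after the first is $c'>0$. If exactly one of them belongs to $C$, then the other has a contact at distance at most two from the vertex $0$, contrary to the hypothesis. So neither belongs to $C$, and the hypothesis gives $\pi_i\le-5$.

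Write $d=\pi_{i+1}$. By (1), $j_i\ge d+1$. Since $z_i\ne c$, the path $Y[c,z_{i+1}]$ has length at least $d+2$. As $|Y|\le c'$, we have $0\le d<c'$, and $d$ is a vertex of $P$ adjacent to $z_{i+1}$. So $H$ has a path between $d$ and $c'$ of length at most
\[
1+|Y|-(d+2)<|Y|-d\le c'-d.
\]
Hence $d,c'$ is a bad pair joined by a path shorter than $Y$, a contradiction. This proves (2).

\medskip

By (2), $Y^*$ is disjoint from $C$, and each of its vertices that has a contact has one in $P$. That contact is at distance more than four from the ends of $P$, so all contacts of vertices of $Y^*$ lie in $P$. Let $c_1$ be the first and $c_1'$ the last of them. Then $c_1\le c$ and $c_1'\ge c'$, and $c_1,c_1'$ are joined through $Y^*$ by a path of length at most $|Y|$. If $c_1'-c_1>c'-c$, then $c_1,c_1'$ is a bad pair, contrary to the choice of $c,c'$. So all these contacts lie in $P[c,c']$, and $Y$ is a detour.

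Finally, by the choice of $Y$, every subpath of $P$ of length less than $|Y|$ is a lightest path of $H$. Since $c'-c\le5|Y|\le10(|Y|-1)$, the third outcome holds.
\end{proof}

\noindent{\bf Proof of \ref{trace}.}\ \ Let $H'$ be an induced subgraph of $G$. To {\em trim} $H'$ is to choose
\begin{itemize}
\item a set $Z$ that is empty or is the vertex set of a lightest path of $H'$;
\item a set $U$ that consists of the vertices of at most ten lightest paths of $H'$ and at most $6\ell$ further vertices of $G$; and
\item a set $W$ of at most four vertices of $G$;
\end{itemize}
and then to delete from $H'$ all vertices in $Z$, and all vertices outside $U\cup W$ that have a neighbour in $Z\cup U$. There are $n^{O(\ell)}$ ways to trim $H'$. The algorithm generates every graph that can be obtained from $H$ by trimming at most four times, and outputs all lightest paths of all these graphs. This takes time $n^{O(\ell)}$.

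Now suppose that $G$ has a target $C$ and that $H$ has no major vertex. Let $P$ be a path of both $C$ and $H$, with $1\le|P|\le|C|/20$. We describe a sequence of trims that makes $P$ a lightest path. In each of them, $Z$ is disjoint from $C$, the set $U$ consists of the vertices of at most two paths of $C$ and contains all contacts of vertices in $Z$, and $W$ is the set of vertices of $C$ outside $U$ with a neighbour in $U$. Consequently no vertex of $C$ is ever deleted.

For the first trim, let $Z=\emptyset$, and let $U$ be the set of vertices of $C$ at distance at most four from an end of $P$. From then on, the current graph satisfies the hypotheses of \ref{obstacle}. As long as $P$ is not a lightest path of the current graph, we apply \ref{obstacle} and trim as follows.
\begin{itemize}
\item If some lightest path $J$ is a jump, let $Z=V(J)$, and let $U$ be the set of vertices of $C$ at distance at most $\ell$ from a foot of $J$. This is allowed, since $|U|\le4\ell+6\le6\ell$. Every jump in the trimmed graph is remote from $J$.
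\item Otherwise, let $Y$ be a detour as in the third outcome of \ref{obstacle}. Let $Z$ be the vertex set of $Y^*$, and let $U$ be the vertex set of the zone of $Y$. This is allowed, since $Y^*$ is a lightest path and the zone consists of at most ten lightest paths and $\ell$ further vertices. The interior of every detour in the trimmed graph is anticomplete to $Y^*$ and to the zone of $Y$.
\end{itemize}
By \ref{jumps} the first case occurs at most twice, and by \ref{detours} the second occurs at most once. So after at most four trims in all, $P$ is a lightest path of the current graph, and therefore it appears in the list. This proves \ref{trace}, and completes the proof of \ref{main}.\hfill$\Box$

\end{document}
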